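\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\tD}{\widetilde{D}}

\begin{document}
\begin{frontmatter}

\title{The Four Laws of Motion of Test Particles with Constant Hypermomentum Charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known equations of motion of a convective point particle with hypermomentum admit every timelike curve as a solution. We close them by requiring only that the four $GL(4,\mathbb R)$ invariants of the hypermomentum stay constant, and we find all the laws of motion that result, in arbitrary curvature, torsion, and nonmetricity. The velocity is confined to a parallel-transported subspace of dimension $d=1,2,3$, or $4$. Each $d$ gives a deterministic system that has an action and conserves the mass. For $d=4$ we obtain Wong's equations, and only this class has energy bounded below. For $d=1$ the particle follows the autoparallels of the full connection. We then prove that, apart from one explicit family of connections, the worldlines determine torsion and nonmetricity up to Einstein's $\lambda$-transformation. Finally, we find exactly when teleparallel geometries give geodesic motion.
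\end{abstract}

\begin{keyword}
Torsion \sep Nonmetricity \sep Hypermomentum \sep Test Particle \sep Autoparallels \sep Metric-Affine Gravity
\end{keyword}
\end{frontmatter}

\section{Introduction}

In Metric-Affine Gravity \cite{MAG}, minimally coupled matter feels torsion $S$ and nonmetricity $Q$ only through its hypermomentum, which comprises spin, dilation, and shear \cite{NH,PO07}. To measure $S$ and $Q$ one therefore needs a law that predicts the worldline of a particle carrying these charges.

Puetzfeld and Obukhov \cite{PO14} derived propagation equations by a multipole expansion. Iosifidis and Hehl \cite{IH} obtained a compact system for a point particle with convective currents, and proposed to read off $S$ and $Q$ from its trajectory. Iosifidis \cite{I25} later recovered this system from a class of Lagrangians. Like the Mathisson--Papapetrou equations \cite{CN}, however, it is underdetermined. Supplementary conditions have been imposed for particular charges or geometries: the Frenkel condition for pure spin \cite{IH} and, with a more general stress tensor, Tulczyjew-type and shear conditions \cite{I26}. Conditions on the full hypermomentum, such as those of the hyperfluid \cite{OT}, are criticized in \cite{I26} for excluding pure dilation.

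We impose no supplementary condition of this kind. We ask only that the particle keep its identity, in the sense that the Casimir invariants of its charge do not change. This is the usual notion of a particle species \cite{Wong,Souriau}. It turns out to leave exactly four laws of motion, valid for any hypermomentum and any geometry. One is Wong's law for the group $GL(4,\mathbb R)$. To our knowledge the other three, and the proof that there are no more, are new. With closed equations in hand, we can also decide precisely which part of $S$ and $Q$ is measurable.

In Sec.~\ref{s2} we fix the notation and recall the open system. Sec.~\ref{s3} derives the closed equations and their action, and then discusses the four classes. Sec.~\ref{s4} solves the measurement problem, and Sec.~\ref{s5} returns to the `trinity' of gravity.

\section{Conservation laws and the convective particle}\label{s2}

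Spacetime is connected and four-dimensional, the signature is $(-+++)$, and all fields are smooth. We use the conventions of \cite{IH}:
\begin{gather}
R^\lambda{}_{\rho\mu\nu}=2\partial_{[\mu}\Gamma^\lambda{}_{|\rho|\nu]}+2\Gamma^\lambda{}_{\sigma[\mu}\Gamma^\sigma{}_{|\rho|\nu]},\qquad
S_{\mu\nu}{}^\lambda=\Gamma^\lambda{}_{[\mu\nu]},\nonumber\\
Q_{\lambda\mu\nu}=-\nabla_\lambda g_{\mu\nu},\qquad
N^\lambda{}_{\mu\nu}=\Gamma^\lambda{}_{\mu\nu}-\widetilde\Gamma^\lambda{}_{\mu\nu}.
\end{gather}
A tilde marks Levi-Civita quantities, and $S_\mu=S_{\mu\lambda}{}^\lambda$. We write $R(X,Y)$ for the matrix $R^\lambda{}_{\rho\mu\nu}X^\mu Y^\nu$ and $S(X,Y)$ for the vector $S_{\mu\nu}{}^\lambda X^\mu Y^\nu$. For $N$, and for any other difference of connections, $N_Xv$ is the vector $N^\lambda{}_{\mu\nu}v^\mu X^\nu$.

The canonical energy-momentum $\Sigma$, the metric energy-momentum $t$, and the hypermomentum $\Delta$ obey \cite{IH}
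\begin{gather}
\widetilde\nabla_\mu\Sigma^\mu{}_\alpha=\tfrac12R_{\lambda\mu\nu\alpha}\Delta^{\lambda\mu\nu}+N_{\nu\mu\alpha}(\Sigma^{\mu\nu}-t^{\mu\nu}),\\
\frac{1}{2\sqrt{-g}}(\nabla_\nu-2S_\nu)(\sqrt{-g}\,\Delta_\lambda{}^{\mu\nu})=\Sigma^\mu{}_\lambda-t^\mu{}_\lambda .\label{cons}
\end{gather}
Consider a worldline with unit timelike velocity $u$ and proper time $\tau$, and put $D=u^\nu\nabla_\nu$ and $\tD=u^\nu\widetilde\nabla_\nu$. For a convective particle the three currents are $u^\mu P_\nu$, $mu^\mu u^\nu$, and $H_\lambda{}^\mu u^\nu$, times a delta function on the worldline. We allow $m>0$ to depend on $\tau$. With the hidden momentum $\xi_\nu=P_\nu-mu_\nu$, the conservation laws reduce to \cite{IH,I25}
\begin{equation}
\tD P_\nu=\tfrac12H^{\alpha\beta}u^\gamma R_{\alpha\beta\gamma\nu}+N_{\beta\alpha\nu}u^\alpha\xi^\beta,\qquad DH_\lambda{}^\mu=2u^\mu\xi_\lambda .\label{IH}
\end{equation}

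It is convenient to regard the hypermomentum as a linear map, $A^\mu{}_\lambda=\frac12H_\lambda{}^\mu$. Since $\tD\xi_\nu=D\xi_\nu+N^\lambda{}_{\nu\mu}u^\mu\xi_\lambda$, Eqs.~(\ref{IH}) are equivalent to
\begin{align}
\tD(mu_\nu)+D\xi_\nu&=F_\nu,\label{mom}\\
DA&=u\otimes\xi,\label{hyp}
\end{align}
where the force acts on a vector $w$ as
\begin{equation}
F(w)=\tr[A\,R(u,w)]+2\,\xi\big(S(u,w)\big).\label{force}
\end{equation}
Note that $F(u)=0$.

Now prescribe any timelike curve and any mass, constant or not. Eqs.~(\ref{mom}) and (\ref{hyp}) become an inhomogeneous linear system for $(A,\xi)$, which has a solution along the whole curve for all initial values. Hence \emph{every timelike curve is a trajectory, in every geometry}. Four functions are free, namely $m$ and three components of $u$.

There are also four Casimir invariants of $GL(4,\mathbb R)$,
\begin{equation}
C_k=\tr A^k,\qquad \dot C_k=k\,\xi(A^{k-1}u),\qquad k=1,\dots,4,\label{cas}
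\end{equation}
where a dot is $d/d\tau$. We call them the \emph{charges}. The first is proportional to the dilation charge, and the conservation of the second is discussed in \cite{I25}. Our only additional hypothesis is that the $C_k$ are constant. Equivalently, $A$ has a constant characteristic polynomial.

\section{Closed equations of motion}\label{s3}

In a $\nabla$-parallel frame along the worldline, $D$ is the ordinary derivative. Eq.~(\ref{hyp}) then says that $\dot A$ has rank at most one. Together with a constant spectrum, this is very restrictive.

\begin{lemma}\label{l1}
Let a smooth $n\times n$ matrix $A(\tau)$ have a constant characteristic polynomial, and let $\dot A=u\otimes\xi$ with $u$ and $\xi$ smooth. Then every interval contains a subinterval on which a fixed subspace $V$ satisfies
\begin{equation}
u\in V,\qquad AV\subset V,\qquad \xi|_V=0 .\label{adm}
\end{equation}
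\end{lemma}

\begin{proof}
We may work over $\mathbb C$, since for real data the real vectors in $V$ again satisfy (\ref{adm}). We use induction on $n$, the case $n=0$ being trivial. Let $a$ be an eigenvalue, and shrink the interval until $A-a$ has constant rank. Its kernel $E\neq0$ and its image $W\neq\mathbb C^n$ then vary smoothly. For a smooth $v\in E$, differentiating $(A-a)v=0$ gives
\begin{equation}
(A-a)\dot v=-\xi(v)\,u .
\end{equation}

Suppose that $\xi$ vanishes on $E$ throughout the interval. Then $\dot v\in E$, so $E$ is fixed. The data descend to $\mathbb C^n/E$, where the characteristic polynomial is again constant. We take for $V$ the preimage of the subspace supplied by induction.

Otherwise $\xi(v)\neq0$ on a subinterval, and $u\in W$ there. For a smooth covector $w$ with $w(A-a)=0$ we then get $\dot w(A-a)=-w(u)\,\xi=0$, so $W$ is fixed. The data restrict to $W$. The characteristic polynomial of the restriction is constant, because $A$ acts as $a$ on $\mathbb C^n/W$. Induction supplies $V\subset W$.
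\end{proof}

The alternative between kernel and image is borrowed from the theory of matrices with a rank-one commutator \cite{Laffey,CLR}.

Apply the lemma to a solution with constant charges. On a suitable subinterval we obtain a $\nabla$-parallel subspace $V$ that obeys (\ref{adm}). It contains the timelike vector $u$, so the metric is nondegenerate on it. Let $\pi$ be the orthogonal projector onto $V$, and put $h=1-\pi$.

Because $V$ is parallel, $D\xi$ vanishes on $V$. Projecting (\ref{mom}) onto $V$ therefore gives $\dot m\,u^\nu+m(\pi\tD u)^\nu=\pi^{\nu\mu}F_\mu$. Contraction with $u_\nu$ shows that $\dot m=0$. Moreover $Du=\tD u+N_uu$ lies in $V$, so $h\tD u=-hN_uu$. This fixes the whole acceleration, and the remaining projection of (\ref{mom}) fixes $D\xi$. We obtain
\begin{equation}
\boxed{\begin{aligned}
m\,\tD u^\nu&=\pi^{\nu\mu}F_\mu-m\,h^{\nu\mu}N_{\mu\alpha\beta}u^\alpha u^\beta,\\
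D\xi_\nu&=h_\nu{}^\mu\big(F_\mu+mN_{\mu\alpha\beta}u^\alpha u^\beta\big),\\
DA&=u\otimes\xi,\qquad DV=0,\qquad \dot m=0 .
\end{aligned}}\label{E}
\end{equation}
Here $DV=0$ means that $V$ is parallel transported. No free function is left. We call $(x,u,A,\xi,V)$ a \emph{state} if $u$ is unit timelike and (\ref{adm}) holds, and we call $d=\dim V$ its \emph{class}.

Conversely, (\ref{E}) is a smooth system of ordinary differential equations wherever the metric is nondegenerate on $V$. It thus has a unique maximal solution through each state. We check that this solution consists of states, working in a parallel frame, where $V$ is fixed.

The first equation gives $Du\in V$ and the second gives $D\xi|_V=0$. Hence $u\in V$ and $\xi|_V=0$ persist. Next, $m\,g(u,\tD u)=F(u)=0$, so $u$ stays unit timelike. The map $DA$ vanishes on $V$ and takes values in $V$. Hence $AV\subset V$ persists, and the maps induced by $A$ on $V$ and on the quotient by $V$ are constant. In particular the charges are constant. Finally, the first two equations of (\ref{E}) add up to (\ref{mom}).

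It remains to see when $V$ is fixed by the other variables. Put
\begin{equation}
\mathcal U=\spn\{A^ku\}_{k\geq0},\qquad \mathcal X=\spn\{\xi A^k\}_{k\ge0}.
\end{equation}
By (\ref{cas}) and the Cayley--Hamilton theorem, constant charges require $\mathcal X$ to annihilate $\mathcal U$. If it does so initially, then $V=\mathcal U$ defines a state, so there are no further constraints on the initial data. Every possible $V$ lies between $\mathcal U$ and the common kernel of $\mathcal X$.

We call the data \emph{nondegenerate} if $\dim\mathcal U+\dim\mathcal X=4$, which forces $V=\mathcal U$. Along a solution with constant charges, neither dimension can drop near a given instant, and their sum is at most $4$. Near a nondegenerate instant both are therefore constant, and $\mathcal U$ varies smoothly. By Lemma~\ref{l1}, $\mathcal U$ is parallel on a dense set of times, hence on a full neighbourhood. We have proved the following.

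\begin{theorem}\label{t1}
Let $g$ and $\Gamma$ be arbitrary.
\begin{enumerate}
\item[(a)] For each state and each mass $m>0$, the system (\ref{E}) has a unique maximal solution. It is timelike, keeps its class, solves (\ref{IH}), and has constant charges.
\item[(b)] Every solution of (\ref{IH}) with constant charges has constant mass. On a dense open set of proper times it is locally one of the solutions in (a).
\item[(c)] Initial data $(m,x,u,A,\xi)$ admit a solution with constant charges if and only if $\xi(A^ku)=0$ for $k=0,\dots,3$. For nondegenerate data this solution is unique as long as it remains nondegenerate.
\end{enumerate}
\end{theorem}

For example, let $A$ have distinct eigenvalues. In its eigenbasis the constraints read $\xi_iu^i=0$ for each $i$, without summation. The data are nondegenerate unless both factors vanish for some $i$, which is exceptional within each class.

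For degenerate data $V$ has to be specified as well. Thus, where $N=0$ and $R=0$, a particle with $\xi=0$ and $Au\propto u$ belongs both to class 1 and to class 4, and it may leave the region obeying either law. This is the reason for the dense set in (b). If the geometry and the solution are analytic, the conditions (\ref{adm}) extend by analyticity, and a single $V$ serves for the whole worldline.

\subsection{Action Principle}

Let $e:\mathbb R^4\to T_xM$ be an arbitrary frame along the worldline, and split $\mathbb R^4=\mathbb R^d\oplus\mathbb R^{4-d}$. Put
\begin{equation}
A=e\begin{pmatrix}a&b\\0&c\end{pmatrix}e^{-1},\qquad \xi=(0,\zeta)\,e^{-1},\qquad V=e\,\mathbb R^d .
\end{equation}
The square blocks $a$ and $c$ are fixed and carry the charges. The variables are $x$, $e$, $b$, and $\zeta$, and the action is
\begin{equation}
I=\int\Big(-m+\xi(u)-\tr\big[A\,(De)\,e^{-1}\big]\Big)d\tau .\label{act}
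\end{equation}
The last two terms do not depend on the parameter or on the metric, as in the class of Lagrangians of \cite{I25}. The trace term is the familiar one for a non-Abelian charge \cite{BBS}.

Varying $\zeta$ gives $u\in V$. Varying $b$ makes the lower left block of $e^{-1}De$ vanish, which is $DV=0$. Under $\delta e=\epsilon e$ we have $\delta(e^{-1}De)=e^{-1}(D\epsilon)e$, so that
\begin{equation}
\delta I=\int\tr\big[\epsilon\,(DA-u\otimes\xi)\big]d\tau .
\end{equation}
Lastly, displace the curve by $w$ and transport $e$ in parallel. The tangent changes covariantly by $Dw+2S(u,w)$, and $De$ changes by $R(w,u)e$. After an integration by parts,
\begin{equation}
\delta I=\int\big(F_\nu-m\tD u_\nu-D\xi_\nu\big)w^\nu d\tau .\label{varx}
\end{equation}
These are exactly the conditions from which (\ref{E}) was derived. Conversely, every solution of (\ref{E}) is a critical point for suitable $a$ and $c$: take $e$ parallel, with its first $d$ vectors in $V$. Variation of $g$ and $\Gamma$ returns the currents $mu^\mu u^\nu$ and $H_\lambda{}^\mu u^\nu$.

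\subsection{Class 4: Wong Motion}

Here $\pi=1$ and $\xi=0$, so $P_\nu=mu_\nu$ and
\begin{equation}
m\tD u_\nu=\tfrac12H^{\alpha\beta}u^\gamma R_{\alpha\beta\gamma\nu},\qquad DH_\lambda{}^\mu=0 .\label{wong}
\end{equation}
These are Wong's equations \cite{Wong} for the connection $\Gamma$. Any initial hypermomentum is allowed. The pure dilation particle of \cite{IH} is the special case in which $A$ is a multiple of the identity.

In a globally hyperbolic spacetime these solutions cross every level set of a Cauchy temporal function $T$, however strong the fields are. Indeed, over a finite range of $T$ the worldline stays in a compact set, on which $v=dx/dT$ is bounded. With $T$ as parameter, (\ref{wong}) reads $\nabla_vA=0$ and $m\,g(\widetilde\nabla_vu,\cdot)=\tr[A\,R(v,\cdot)]$. Gronwall's inequality bounds first $A$ and then $u$, so the solution continues.

\subsection{Class 1: Autoparallel Motion}

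Now $V=\spn(u)$, so the velocity is an eigenvector of the hypermomentum. Since $F(u)=0$, the force drops out of the first equation of (\ref{E}), which becomes
\begin{equation}
\ddot x^\nu+\Gamma^\nu{}_{\alpha\beta}u^\alpha u^\beta=-\big(N_{\mu\alpha\beta}u^\mu u^\alpha u^\beta\big)u^\nu .
\end{equation}
The right-hand side only reflects the use of proper time. Hence \emph{the worldlines of class 1 are exactly the timelike autoparallels of $\Gamma$}, whatever the mass, the charges, and the connection. The solution ends if the autoparallel becomes null.

Obukhov and Puetzfeld \cite{OP21} warned against postulating autoparallels without support from the conservation laws, and derived them in two special cases. Here they follow from those laws for every connection. Actions for autoparallels that depend on the worldline alone are studied in \cite{Heis,Csillag}. The action (\ref{act}) does not answer that question, because it contains internal variables that serve as multipliers.

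\subsection{Classes 2 and 3, and the Sign of the Energy}

These classes combine the two behaviours. Along $V$ the particle responds to the force (\ref{force}), in which torsion now appears undifferentiated through its coupling to $\xi$. Orthogonally to $V$ it accelerates like an autoparallel.

All classes with $d<4$ have a drawback. An observer with velocity $U\notin V$ measures the energy $-m\,g(u,U)-\xi(U)$, and this takes all real values as $\xi$ ranges over the annihilator of $V$. Also, in Minkowski space with $N=0$ one finds $A=A(0)+\tau\,u\otimes\xi$, which is unbounded unless $\xi=0$. In class 4, by contrast, every observer measures an energy of at least $m$. So Wong's law is the only one of the four whose energy is bounded below.

\section{What the worldlines measure}\label{s4}

We take the metric as known and use a single species of probe. Its mass is fixed, and its $A$ ranges over one conjugacy class with four distinct real eigenvalues and nonzero trace. The experimenter prepares the initial state and afterwards observes only the worldline. We call $\Gamma$ and $\Gamma'=\Gamma+K$ \emph{indistinguishable} if each state gives the same worldline, near its initial point, for both.

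Two facts from linear algebra will be used; the first is classical in projective geometry.

\begin{lemma}\label{l2}
Let $B$ be a vector-valued bilinear map.
\begin{enumerate}
\item[(i)] If $B(u,u)\in\spn(u)$ for all timelike $u$, then $B(u,u)=\chi(u)u$ for a covector $\chi$.
\item[(ii)] If $B$ is antisymmetric and $B(u,w)\in\spn(u,w)$ for all timelike $u$ and all $w$, then $B(u,w)=\theta(u)w-\theta(w)u$ for a covector $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identities $B(u,u)\wedge u=0$ and $B(u,w)\wedge u\wedge w=0$ are polynomial, so they extend to all vectors. In (i), $B^iu^j=B^ju^i$ shows that $u^i$ divides $B^i(u,u)$, with a linear quotient that does not depend on $i$. In (ii), write $B(e_i,e_j)=\theta_{ij}e_j-\theta_{ji}e_i$ in a basis. The condition on $B(e_i,e_j+e_k)$ gives $\theta_{ij}=\theta_{ik}$ for distinct $i,j,k$.
\end{proof}

Suppose that $\Gamma$ and $\Gamma'$ are indistinguishable, and begin with class 4. The conjugacy class of $A$ spans all matrices: its span is invariant under conjugation, and it has nonzero components in both irreducible parts, the trace and the trace-free one. Equal initial accelerations in (\ref{wong}) therefore give $R'=R$.

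Along the common worldline we then have $\tr[(A'-A)R(u,w)]=0$ for all $w$, while $DA=0$ and $DA'=-[K_u,A']$. Differentiating at the initial instant gives $\tr\big([K_u,A]R(u,w)\big)=0$ for every $A$ in the class. Altogether,
\begin{equation}
R'=R,\qquad [K_u,R(u,w)]=0\quad\text{for timelike }u\text{ and all }w .\label{four}
\end{equation}

Call the curvature \emph{generic} at a point if, for some timelike $u$, only multiples of the identity commute with all the $R(u,w)$. This condition is open in $R$ and in $u$. It holds, for instance, for the exterior Schwarzschild curvature, where the $R(u,w)$ of a static observer span the three boosts. At a generic point, (\ref{four}) makes $K_u$ a multiple of the identity for an open set of $u$, hence for all $u$. If generic points are dense, then $K_X=\phi(X)1$ everywhere, and $R'-R=d\phi\,1$ must vanish. Thus
\begin{equation}
\Gamma'^\lambda{}_{\mu\nu}=\Gamma^\lambda{}_{\mu\nu}+\delta^\lambda_\mu\phi_\nu,\qquad d\phi=0,\label{lam}
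\end{equation}
which is locally Einstein's $\lambda$-transformation \cite{Einstein}. No class can detect it. It leaves $R$ and the transport of $A$ and $V$ unchanged, and it adds only $\xi(u)\phi_\nu=0$ to the first of Eqs.~(\ref{IH}).

For arbitrary curvature we add classes 1 and 2. By conjugating $A$, we can make any line or plane invariant. Class 1 then gives $K_uu\in\spn(u)$. In class 2, with $V=\spn(u,w)$, we have $m\,g(\tD u,w)=F(w)$. Since $R'=R$, the vector $(S'-S)(u,w)$ is annihilated by every $\xi$ that vanishes on $V$, so it lies in $V$. Lemma~\ref{l2} leaves only two covectors undetermined:
\begin{equation}
K_Xv=\phi(X)v+\psi(v)X .\label{two}
\end{equation}

Put $\beta_X=\nabla_X\psi-\psi(X)\psi$. In general
\[
(R'-R)(X,Y)=(\nabla_XK)_Y-(\nabla_YK)_X-2K_{S(X,Y)}+[K_X,K_Y],
\]
so for (\ref{two}) the condition $R'=R$ reads
\begin{equation}
d\phi(X,Y)\,1+Y\otimes\beta_X-X\otimes\beta_Y=2S(X,Y)\otimes\psi .\label{RR}
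\end{equation}
The identity has rank four and the other three terms have rank at most one. Hence $d\phi=0$.

Where $\psi=0$, Eq.~(\ref{RR}) now gives $\beta=0$. Where $\psi\neq0$, it gives $S(X,Y)\in\spn(X,Y)$. By Lemma~\ref{l2},
\begin{equation}
2S(X,Y)=\theta(Y)X-\theta(X)Y,\qquad \theta_\mu:=-\tfrac23S_\mu,\label{vec}
\end{equation}
at such points, and then $\beta_X=-\theta(X)\psi$. In both cases
\begin{equation}
\nabla_X\psi=\big(\psi(X)-\theta(X)\big)\psi .\label{ode}
\end{equation}
Along any curve this is a homogeneous equation for $\psi$. So either $\psi\equiv0$, and we are back at (\ref{lam}), or $\psi$ vanishes nowhere.

In the second case (\ref{vec}) holds everywhere, and the connection $\nabla^0_Xv=\nabla_Xv-\theta(X)v$ is torsion-free, with $R=R^0+d\theta\,1$. Eq.~(\ref{ode}) becomes $\nabla^0\psi=\psi\otimes\psi$. Then $\nabla^0\nabla^0\psi$ is totally symmetric, and the Ricci identity gives $\psi\circ R^0(X,Y)=0$.

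The commutator in (\ref{four}) now reduces to $\big(R^0(u,w)u\big)\otimes\psi=0$. Thus $R^0(u,w)u=0$ for timelike $u$, and so for all $u$. This makes $R^0(X,Y)Z$ totally antisymmetric, and the first Bianchi identity forces $R^0=0$. We conclude that
\begin{equation}
\Gamma^\lambda{}_{\mu\nu}=\Gamma^{0\,\lambda}{}_{\mu\nu}+\delta^\lambda_\mu\theta_\nu,\qquad \Gamma^0\text{ flat and torsion-free}.\label{exc}
\end{equation}

This exception does occur. In affine coordinates of $\Gamma^0$, the solutions of $\nabla^0\psi=\psi\otimes\psi$ near the origin are $\psi=-d\ln(1+c_\mu x^\mu)$, with four constants $c_\mu$. They satisfy (\ref{RR}) with $d\phi=0$, so $R'=R=d\theta\,1$. Both torsions are of the vector form (\ref{vec}), so for both connections $F(w)=C_1\,d\theta(u,w)$ when $w\in V$. Also $hK_uu=0$ and $K_uV\subset V$. The equations for $(x,u,V)$ therefore decouple from the others and are the same for $\Gamma$ and $\Gamma'$, in every class. In summary:

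\begin{theorem}\label{t2}
Connections related by (\ref{lam}) are always indistinguishable.
\begin{enumerate}
\item[(a)] If the curvature is generic on a dense set, the worldlines of class 4 alone determine all 64 components of torsion and nonmetricity up to (\ref{lam}).
\item[(b)] The worldlines of classes 1, 2, and 4 together do so for every connection that is not of the form (\ref{exc}).
\item[(c)] For the connections (\ref{exc}), exactly four further parameters remain undetermined locally, even if all classes are used.
\end{enumerate}
\end{theorem}

Part (a) uses only particles of positive energy. It does require that the initial hypermomentum be known as a spacetime tensor. Without this information, the gauge covariance of (\ref{wong}) makes $GL(4,\mathbb R)$ gauge-equivalent connections produce the same set of class 4 worldlines.

\section{How much of the `trinity' survives?}\label{s5}

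The geometric trinity \cite{BHK} compares general relativity with two theories in which $R=0$. Iosifidis and Hehl \cite{IH} tested it by asking whether test particles still follow Levi-Civita geodesics. They concluded that hypermomentum must vanish or be strongly restricted; see also \cite{Tiwari}. The closed equations let us carry out this test completely.

Let $R=0$. By (\ref{wong}), class 4 moves on geodesics \emph{for every value of its hypermomentum}. The restriction found in \cite{IH} is that the left-hand side of (\ref{cons}) vanish, which for our particle means $\xi=0$. It therefore selects class 4 and leaves the initial spin, dilation, and shear arbitrary.

For $d<4$, the subspace $V$ extends locally to a parallel distribution. By the computation leading to (\ref{varx}), the worldlines extremize $\int(-m+\xi(u))\,d\tau$, where $\xi$ is a multiplier that enforces $u\in V$. They are thus the normal geodesics of a sub-Lorentzian structure, the analogue of the sub-Riemannian geodesics of \cite{Mont}. If also $S=0$, they are the geodesics of the induced metric on the affine $d$-planes of the coincident gauge.

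As an example with torsion, take the Minkowski metric and declare parallel the frame
\[
e_0=\partial_t,\quad e_1=\cos kz\,\partial_x+\sin kz\,\partial_y,\quad e_2=-\sin kz\,\partial_x+\cos kz\,\partial_y,\quad e_3=\partial_z,
\]
with dual coframe $\vartheta^a$. Then $R=0$, $Q=0$, and $2S(e_3,e_1)=ke_2$. For $V=\spn(e_0,e_1,e_3)$ and any constant $p$, the system (\ref{E}) is solved by a constant $u^0$ together with
\begin{equation}
m\,\vartheta^1(u)=p\cos kz,\qquad \xi=-p\sin kz\;\vartheta^2,\qquad \ddot z=\frac{kp^2}{2m^2}\sin2kz .
\end{equation}
The particle swings like a pendulum, although the metric and the connection are both flat.

When do all classes move on geodesics? Class 1 requires $N_uu\in\spn(u)$, and class 2 requires $S(u,w)\in\spn(u,w)$. By Lemma~\ref{l2} this means
\begin{equation}
N_Xv=\phi(X)v+\psi(v)X .\label{geo}
\end{equation}
Conversely, if (\ref{geo}) holds and $R=0$, both terms of the acceleration in (\ref{E}) vanish.

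Under (\ref{geo}), the connection $\nabla_X-(\phi-\psi)(X)$ is torsion-free and projectively equivalent to $\widetilde\nabla$. Its curvature is $-d(\phi-\psi)\,1$, which vanishes by the first Bianchi identity. So $g$ is projectively flat. By Beltrami's theorem, a metric is locally projectively flat if and only if it has constant curvature \cite{Eis}.

If in addition $Q=0$, then $2\phi_\nu g_{\lambda\mu}+\psi_\lambda g_{\mu\nu}+\psi_\mu g_{\lambda\nu}=0$. For fixed $\nu$ the last two terms have rank at most two. Hence $\phi=0$, then $\psi=0$, and $\Gamma=\widetilde\Gamma$. This proves:

\begin{theorem}
Let $R=0$. Particles of class 4 follow Levi-Civita geodesics, whatever their hypermomentum. All four classes do so if and only if (\ref{geo}) holds. In that case $g$ has constant curvature, and it is flat if $Q=0$. Conversely, every metric of constant curvature locally admits a symmetric teleparallel connection for which all four classes move on geodesics.
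\end{theorem}

\section{Conclusions}

Requiring constant charges turns the open system (\ref{IH}) into the closed system (\ref{E}). Its four classes exhaust the solutions in the sense of Theorem~\ref{t1}, and each follows from the action (\ref{act}). They range from Wong's law to autoparallel motion. Theorem~\ref{t2} makes precise the proposal to measure torsion and nonmetricity from trajectories, and identifies what cannot be measured. In teleparallel geometry, geodesic motion depends on the class of a particle and not on the size of its charges.

The analysis is confined to test particles with convective currents. It does not cover higher multipoles, internal stresses, or the variable charges of \cite{I26}. The three classes with $d<4$ obey the conservation laws but have energy unbounded below, and we have not shown that any real matter realizes them. If they are excluded on that ground, Wong's law is the only remaining possibility. It still determines $S$ and $Q$ up to (\ref{lam}) when the curvature is generic, but it is blind to them when the connection is flat.

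\end{document}
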